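\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[An elementary construction of complex sparse potentials]
{An elementary construction of complex sparse potentials with almost
prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cuenin (Comm.\ Math.\ Phys., 2022, 392,
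951--992), which provides a sparse, polynomially decaying complex potential with
eigenvalues exponentially close to a given sequence. Quasimodes are turned into
eigenvalues by applying the inequalities of Hadamard and Harnack to the
determinant of a finite matrix, whose size is bounded independently of the
positions of the bumps. No trace ideals, Cartan estimates, conformal distortion
bounds or special functions are needed. The same proof removes a logarithm from
the hypothesis and extends the range of Lebesgue exponents from $q>d$ to
$q>(d+1)/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The non-real eigenvalues of a Schr\"odinger operator $H_V=-\Delta+V$ with a
decaying complex potential can accumulate at positive energies. B\"ogli \cite{B}
showed that they can accumulate at every point of $[0,\infty)$, even if $V$ is
arbitrarily small in $L^q(\R^d)$, $q>d$. B\"ogli and Cuenin
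\cite[Theorem 5]{BC} extended this to $q>(d+1)/2$. In both papers the potential
is a sum of distant bumps. The distances come from a limiting argument, which
yields no rate of decay. For $q>d$, Cuenin \cite{C} made the construction
quantitative: he obtained polynomial decay and located the eigenvalues up to
exponentially small errors. The purpose of this paper is to give a simpler proof
of his result.

\subsection{Potentials with almost prescribed eigenvalues}
Fix a small $\epsilon_0>0$, say $\epsilon_0\le 1/3$, and let
$\Sigma_0=\{z\in\C:|\im z|\le\epsilon_0\re z\}$. Sparse potentials are defined
in Section~\ref{sec:prelim}.

\begin{theorem}[{Cuenin \cite[Theorem 1]{C}}]\label{thm:C}
Let $d\ge1$, $q>d$, $\gamma>0$ and $\epsilon_1,\epsilon_2\in(0,1]$. Suppose that
the non-real numbers $\zeta_n\in\Sigma_0$ satisfy
\begin{equation}\label{eq:hypC}
\Big(\sum_{n\in\N}|\zeta_n|^{\frac d2}|\im\zeta_n|^{q-d}
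\log^d\frac{|\zeta_n|}{|\im\zeta_n|}\Big)^{\frac1q}\asymp\epsilon_1 .
\end{equation}
Then there is a complex sparse potential $V$ with the following properties.
\begin{enumerate}
\item[a)] For every $n$, the operator $H_V$ has a discrete eigenvalue $z_n$ with
$|z_n-\zeta_n|\le\exp(-|\im\zeta_n|^{-\gamma})$.
\item[b)] $\|V\|_{L^q}\lesssim\epsilon_1$.
\item[c)] $|V(x)|\lesssim\epsilon_2\langle x\rangle^{-\beta}$ for some
$\beta=\beta(\gamma,d,q)>0$.
\end{enumerate}
\end{theorem}

The implicit constant in c) is discussed in Remark~\ref{rem:main}\,(i). We will
prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $q>(d+1)/2$, $\gamma>0$ and $E_0\ge1$. Suppose that the non-real
numbers $\zeta_n$ satisfy $\re\zeta_n\ge0$ and
\begin{equation}\label{eq:hyp}
E:=\Big(\sum_{n\in\N}|\zeta_n|^{\frac12}
|\im\zeta_n|^{q-\frac{d+1}2}\Big)^{\frac1q}\le E_0 .
\end{equation}
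Then there is a complex sparse potential $V$ for which {\rm a)} holds, with
non-real $z_n$, and
\begin{equation}\label{eq:concl}
\|V\|_{L^q}\le CE,\qquad |V(x)|\le CE\langle x\rangle^{-\beta},\qquad
\beta=\frac{d}{4q^2(17qd+\gamma+11)} .
\end{equation}
The constant $C$ depends only on $d$, $q$ and $E_0$.
\end{theorem}

Theorem~\ref{thm:C} follows at once. Indeed, the $n$-th summand in
\eqref{eq:hypC} equals the one in \eqref{eq:hyp} times $r^{(d-1)/2}\log^dr$,
where $r=|\zeta_n|/|\im\zeta_n|\ge3$. Hence $E\lesssim\epsilon_1\le1$, and
\eqref{eq:concl} gives b) and c).

\begin{remark}\label{rem:main}
(i) We obtain b) with a constant $C(d,q)$ and c) with the constant
$C(d,q)\epsilon_1/\epsilon_2$, which is uniform for
$\epsilon_2\gtrsim\epsilon_1$. For a fixed sequence, no construction can make the
constant in c) uniform as $\epsilon_2\to0$. The reason is that a) forces
\[
\|V\|_{L^\infty}\ge|\im z_n|\ge|\im\zeta_n|-\exp(-|\im\zeta_n|^{-\gamma}),
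\]
and the right side is positive for large $n$. The decay bound established in
\cite[Subsection 6.6]{C} is $|V(x)|\lesssim\langle x\rangle^{-\beta}$, with no
small factor.

\noindent(ii) Frank \cite[Theorem 1.1]{F} proved that
$|z|^{1/2}\dist(z,[0,\infty))^{q-(d+1)/2}\lesssim\|V\|_{L^q}^q$ for every
non-real eigenvalue $z$ of $H_V$ if $q\ge(d+1)/2$. Thus each summand in
\eqref{eq:hyp} is, up to a constant, the least possible cost of a single
eigenvalue. We have not tried to optimize $\beta$.

\noindent(iii) Taking $\zeta_n=\lambda_n+\I\epsilon\e^{-n}$, with $\epsilon$ small
and $\lambda_n\in[0,n]$ dense in $[0,\infty)$, shows that the potential in
\cite[Theorem 5]{BC} can be chosen to decay polynomially.
\end{remark}

\subsection{Comparison with earlier work}
The only previous proof of Theorem~\ref{thm:C} that we know of is the one in
\cite{C}, and we keep its outline. One builds a bump with eigenvalue $\zeta_n$,
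views its eigenfunction as a quasimode for the sum of all bumps, and shows by
complex analysis that a sufficiently accurate quasimode has an eigenvalue nearby.
As explained in \cite{C}, this strategy has its roots in work of Tang--Zworski
\cite{TZ}, Stefanov \cite{S} and Dencker--Sj\"ostrand--Zworski \cite{DSZ}.

The last step is the hard one. In \cite{C} it rests on Schatten norm bounds for
the Birman--Schwinger operator, regularized determinants, Cartan's minimum modulus
estimate, and distortion bounds for conformal maps of wedges. The resulting
resolvent bound depends on the gaps between the bumps, while the gaps must in turn
be chosen large in terms of that bound.

We replace all of this by Proposition~\ref{prop:key}. The observation is that an
exponent which is any power of $|\im\zeta_n|^{-1}$ is good enough, so no sharp
resolvent estimate is needed. Bumps much lower than $|\im\zeta_n|$ are absorbed in
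a Neumann series. By Poincar\'e's inequality, so are the finitely many others, up
to an operator whose rank is controlled by their sizes alone. This leaves a finite
determinant, which is small at $\zeta_n$ by Hadamard's inequality and therefore
vanishes nearby by Harnack's inequality. The gaps do not enter, so we can write
them down in closed form, without induction or truncation.

The individual devices are known. Hadamard's inequality is used in this way in
Elsner's bound for the spectral variation of matrices \cite{E}; see \cite{BG} for
trace class operators. Splitting a perturbation into a small part and a part of
finite rank is classical, and is used to count eigenvalues in \cite{DHHK}. Our
bumps are a variant of those of B\"ogli and Cuenin \cite[Lemmas 9 and 11]{BC}.
Their tubular shape, which accounts for the range $q>(d+1)/2$, is taken from that
paper, as is the idea of reading off the potential from an eigenfunction of a
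compact operator. In place of the imaginary part of the resolvent we use the
antilinear eigenvalue problem for complex symmetric operators; see
Prodan--Garcia--Putinar \cite{PGP}. These bumps replace the step potentials and
Bessel asymptotics of \cite{C}. Exponential decay is proved by Agmon's method
\cite{A}. Apart from textbook facts, everything we need is proved below.

\subsection*{Notation}
The symbol $\|\cdot\|$ stands for the $L^2$ norm and the corresponding operator
norm. We set $R_0(z)=(-\Delta-z)^{-1}$ and $\langle x\rangle=2+|x|$, and $D(z,r)$
is the open disk with center $z$ and radius $r$. Unless stated otherwise, the
constants implicit in $\lesssim$ and $\asymp$ depend only on $d$ and $q$.
Functions on a subset of $\R^d$ are extended by zero.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Sparse potentials}
We use the notion of sparsity from \cite[Subsection 2.1]{C}.

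\begin{definition}
Let $V=\sum_nV_n$, where $V_n$ vanishes outside $\Omega_n$ and the sets
$\Omega_n\subset\R^d$ are bounded and disjoint. Put
$L_n=\dist(\Omega_n,\bigcup_{j\ne n}\Omega_j)$. The potential $V$ is
\emph{sparse} if $(L_n)$ is nondecreasing, $\sum_n\e^{-aL_n}<\infty$ for all
$a>0$, and $\diam(\Omega_n)/L_n\to0$.
\end{definition}

\subsection{The discrete spectrum}\label{sub:discrete}
All our potentials are bounded, so $H_V$ is closed on $H^2(\R^d)$. If also
$V(x)\to0$ as $|x|\to\infty$, then $VR_0(z)$ is compact for
$z\notin[0,\infty)$, and its norm tends to zero as $z\to-\infty$. By the analytic
Fredholm theorem, every eigenvalue of $H_V$ outside $[0,\infty)$ is then discrete,
that is, isolated and of finite algebraic multiplicity.

\subsection{Finite determinants}
Let $K$ be a bounded operator of rank at most $N$ on a Hilbert space. By
$\det(I+K)$ we mean the determinant of $I+K$ on any finite-dimensional subspace
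containing $\ran K$. It equals $\prod_j(1+\lambda_j)$, where $\lambda_j$ are the
at most $N$ nonzero eigenvalues of $K$, counted with algebraic multiplicity. Hence
\begin{equation}\label{eq:det}
|\det(I+K)|\le(1+\|K\|)^N,\qquad
|\det(I+K)|\ge2^{-N}\quad\text{if }\|K\|\le\tfrac12 .
\end{equation}
Given a unit vector $\psi$, extend it to an orthonormal basis of
$\C\psi+\ran K$, a space of dimension at most $N+1$. By Hadamard's inequality, a
determinant is bounded by the product of the lengths of its columns. Therefore
\begin{equation}\label{eq:hadamard}
|\det(I+K)|\le(1+\|K\|)^N\|(I+K)\psi\| .
\end{equation}

\section{From quasimodes to eigenvalues}

In the following proposition a single large parameter $t$ controls all the data.
The positions of the cubes are arbitrary.

\begin{proposition}\label{prop:key}
Let $t\ge10$ and $0<\delta\le1/t$, and let $\zeta\in\C$ satisfy $|\zeta|\le t$ and
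$|\im\zeta|\ge2/t$. Assume that $|V|\le t$ everywhere, and that $|V|\le1/(4t)$
outside a union of $N\ge1$ disjoint cubes of side $t^{-4}$. If $H_V$ has no
eigenvalue in $D(\zeta,\delta)$, then
\[
\|(H_V-\zeta)\psi\|\ge\delta^{Nt^5}
\qquad\text{for all }\psi\in H^2(\R^d)\text{ with }\|\psi\|=1 .
\]
\end{proposition}

\begin{proof}
After complex conjugation we may assume that $\im\zeta>0$. Put
\[
z_0=\re\zeta+4\I t,\qquad \rho=4t-1/t,\qquad D=\overline{D(z_0,\rho)} .
\]
Then $3t\le|\zeta-z_0|\le\rho-1/t$, and every $z\in D$ satisfies $\im z\ge1/t$ and
$|z|\le9t$.

\smallskip
\noindent\emph{Step 1: Reduction to finite rank.}
Let $P$ be the orthogonal projection of rank $N$ that replaces a function by its
mean value on each of the cubes, and by zero elsewhere. Let $z\in D$, $\|v\|=1$
and $u=R_0(z)v$. Then $\|u\|\le t$ and
\[
\|\nabla u\|^2=\re\langle v,u\rangle+\re z\,\|u\|^2\le t+9t^3\le t^4 .
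\]
Using the smallness of $V$ outside the cubes and Poincar\'e's inequality on each
cube, we find
\[
\|V(I-P)u\|\le\frac1{4t}\|u\|+t\cdot t^{-4}\|\nabla u\|
\le\frac14+\frac1t\le\frac12 .
\]
Thus $\|V(I-P)R_0(z)\|\le1/2$. By a Neumann series, $D$ lies in the resolvent set
of $A:=-\Delta+V(I-P)$, and $\|(A-z)^{-1}\|\le2/\im z$ on $D$. The operator
$K(z):=(A-z)^{-1}VP$ has rank at most $N$, and for $z\in D$,
\begin{equation}\label{eq:K}
\|K(z)\|\le\frac{2t}{\im z},\qquad
I+K(z)=(A-z)^{-1}(H_V-z)\quad\text{on }H^2(\R^d).
\end{equation}

\smallskip
\noindent\emph{Step 2: The determinant.}
Let $g(z)=t^{-3N}\det(I+K(z))$. Since $K(z)=K(z)P$, this determinant equals that of
the $N\times N$ matrix of $P(I+K(z))$ on $\ran P$. So $g$ is holomorphic near $D$.
If $g(z)=0$, then $u=-K(z)u$ for some $u\ne0$. This $u$ lies in $H^2$, and
$H_Vu=zu$ by \eqref{eq:K}. Hence $g$ has no zeros in $D(\zeta,\delta)$.

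Let $\epsilon=\|(H_V-\zeta)\psi\|$. By \eqref{eq:K} we have
$1+\|K(z)\|\le1+2t^2\le t^3$ on $D$, as well as $\|K(z_0)\|\le1/2$ and
$\|(I+K(\zeta))\psi\|\le t\epsilon$. Now \eqref{eq:det} and \eqref{eq:hadamard}
give
\[
|g|\le1\ \text{ on }D,\qquad |g(z_0)|\ge(2t^3)^{-N}\ge\e^{-Nt},\qquad
|g(\zeta)|\le t\epsilon .
\]
We apply Lemma~\ref{lem:harnack} from Section~\ref{sec:tool}, noting that
\[
\log\frac{\rho}{|\zeta-z_0|}\ge1-\frac{|\zeta-z_0|}{\rho}\ge\frac1{4t^2},
\qquad
\log\frac{4\rho}\delta\le\log\frac{16t}\delta\le4\log\frac1\delta .
\]
The result is $\log(1/|g(\zeta)|)\le48Nt^3\log(1/\delta)$. Consequently,
\[
\epsilon\ge t^{-1}\delta^{48Nt^3}\ge\delta^{48Nt^3+1}\ge\delta^{Nt^5}.\qedhere
\]
\end{proof}

\section{Construction of the potential}

\subsection{A single bump}

\begin{lemma}\label{lem:bump}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let
$\re\zeta\ge0$ and $\eta:=|\im\zeta|>0$, put $\ell=|\zeta|^{1/2}/\eta$, and let
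$\Omega$ be a translate of $(0,\ell)\times(0,\eta^{-1/2})^{d-1}$. Then there are a
potential $W$ with $|W|\le C_0\eta\mathbf 1_\Omega$ and a normalized
$\psi\in H^2(\R^d)$ such that $H_W\psi=\zeta\psi$ and
\begin{equation}\label{eq:decay}
\|\psi\|_{L^2(\{x:\,\dist(x,\Omega)\ge L\})}
\le C_0\exp\Big(-\frac{L}{C_0\ell}\Big)\qquad\text{for all }L>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Existence.}
The operator $T=\mathbf 1_\Omega R_0(\zeta)$ on $L^2(\Omega)$ is compact by
Rellich's theorem. To bound its norm from below, fix a nonzero function in
$C_c^\infty((0,1)^d)$, and dilate and translate the coordinates to turn it into
$\chi\in C_c^\infty(\Omega)$. Put $k=\sqrt{\re\zeta}$ and $\phi=\e^{\I kx_1}\chi$.
Since $k/\ell\le\eta$ and $\ell^{-2}\le\eta$,
\[
\|(-\Delta-\zeta)\phi\|\le\|\Delta\chi\|+2k\|\partial_1\chi\|+\eta\|\chi\|
\le C_1\eta\|\phi\|
\]
with $C_1=C_1(d)$. As $T(-\Delta-\zeta)\phi=\phi$, we conclude that
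$\|T\|\ge1/(C_1\eta)$.

The symbol of $R_0(\zeta)$ is even, so $\int(Tf_1)f_2=\int f_1(Tf_2)$. It follows
that the real-linear compact map $f\mapsto\overline{Tf}$ is selfadjoint for the
real inner product $\re\langle\cdot,\cdot\rangle$. Its norm is $\|T\|$, so by the
spectral theorem there is $f\ne0$ in $L^2(\Omega)$ with
$\overline{Tf}=\pm\|T\|f$. Put $\psi=R_0(\zeta)f$, and scale $f$ so that
$\|\psi\|=1$. Then $|\psi|=\|T\||f|$ on $\Omega$. Define $W=-f/\psi$ where
$f\ne0$, and $W=0$ elsewhere. Then $|W|\le C_1\eta\mathbf 1_\Omega$ and
$(-\Delta-\zeta)\psi=f=-W\psi$.

\smallskip
\noindent\emph{Step 2: Decay.}
Let $c=1/(4\sqrt{2+C_1})$, $\varphi(x)=(c/\ell)\min(\dist(x,\Omega),L)$ and
$w=\e^\varphi\psi$. The weight $\varphi$ is bounded and Lipschitz, and it vanishes
on $\Omega$. Multiplying the eigenvalue equation by $\e^{2\varphi}\overline\psi$
and integrating by parts gives
\[
\|\nabla w\|^2-\|w\nabla\varphi\|^2
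+2\I\im\int\overline w\,\nabla\varphi\cdot\nabla w+\int W|\psi|^2=\zeta\|w\|^2 .
\]
We have $|\nabla\varphi|^2\le\ell^{-2}\le\eta\le|\zeta|$ and $\|w\|\ge1$, so the
real part yields $\|\nabla w\|^2\le(2+C_1)|\zeta|\|w\|^2$. The imaginary part then
yields
\[
\eta\|w\|^2\le\frac{2c}\ell\|w\|\|\nabla w\|+C_1\eta
\le\frac\eta2\|w\|^2+C_1\eta .
\]
Hence $\|w\|^2\le2C_1$, which implies \eqref{eq:decay} for a suitable $C_0\ge C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: Choice of scales.}
Write $\eta_n=|\im\zeta_n|$, $\ell_n=|\zeta_n|^{1/2}/\eta_n$ and $s=q-d/2$. Note
that $q>1$ and $1/2<s\le q-1/2$. By \eqref{eq:hyp},
$E^q=\sum_n(|\zeta_n|/\eta_n)^{1/2}\eta_n^s$. In particular $\eta_n\to0$, and we
may relabel the sequence so that $\eta_n$ is nonincreasing. Then
\begin{equation}\label{eq:apriori}
n\le E^q\eta_n^{-s},\qquad |\zeta_n|\le E^{2q}\eta_n^{1-2s},\qquad
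\ell_n\le E^q\eta_n^{-s-1/2}.
\end{equation}
Set
\[
B=\max(10,\,4C_0,\,\sqrt d\,E_0^{2q}),\qquad t_n=(B^2/\eta_n)^{2q},\qquad
\kappa=17qd+\gamma+9 .
\]
Since $\eta_n\le E^{q/s}\le B$, the number $B^2/\eta_n$ is at least $B$ and at
least $2/\eta_n$. The exponents $1+s$, $2s$ and $s+3/2$ are at most $2q$. Hence
\eqref{eq:apriori} implies
\begin{equation}\label{eq:t}
t_n\ge\max\big(B^2,\ 2/\eta_n,\ n,\ |\zeta_n|,\ \sqrt d\,\ell_n\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: The potential.}
Let $b_1=0$ and $b_n=b_{n-1}+\ell_{n-1}+t_n^\kappa$ for $n\ge2$, and put
\[
\Omega_n=(b_n,b_n+\ell_n)\times(0,\eta_n^{-1/2})^{d-1}.
\]
Let $V_n$ and $\psi_n$ be the potential and eigenfunction that
Lemma~\ref{lem:bump} provides for $\zeta_n$ and $\Omega_n$, and define
$V=\sum_nV_n$. The sequence $(t_n)$ is nondecreasing, so $L_n=t_n^\kappa$ for
$n\ge2$ and $L_1=L_2\ge t_1^\kappa$. Moreover, $t_n\ge n$ and
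$\diam\Omega_n\le\sqrt d\,\ell_n\le t_n$. Thus $V$ is sparse. Its norms satisfy
$\|V\|_{L^\infty}\le C_0B\le B^2$ and
\[
\|V\|_{L^q}^q\le C_0^q\sum_n\eta_n^q\,\ell_n\,\eta_n^{-\frac{d-1}2}=C_0^qE^q .
\]
For $x\in\Omega_n$ we have
$\langle x\rangle\le2+b_n+t_n\le2nt_n^\kappa\le t_n^{\kappa+2}$, that is,
$\eta_n\le B^2\langle x\rangle^{-1/(2q(\kappa+2))}$. Since also
$\eta_n^{s/q}\le E$,
\[
|V(x)|\le C_0\,\eta_n^{s/q}\,\eta_n^{d/(2q)}
\le C_0B^{d/q}E\,\langle x\rangle^{-\frac{d}{4q^2(\kappa+2)}} .
\]
This proves \eqref{eq:concl}.

\smallskip
\noindent\emph{Step 3: The eigenvalues.}
Fix $n$, and let $t=t_n$ and $\delta=\exp(-t^{1+\gamma})\le1/t$. By \eqref{eq:t},
$|\zeta_n|\le t$, $\eta_n\ge2/t$ and $|V|\le t$. To apply
Proposition~\ref{prop:key} it remains to count cubes.

If $|V|>1/(4t)$ somewhere in $\Omega_j$, then $1/\eta_j<4C_0t\le Bt$, and so
$t_j\le(B^3t)^{2q}\le t^{6q}$. By \eqref{eq:t} there are at most $t^{6q}$ such
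indices $j$, and for each of them $\diam\Omega_j\le t^{6q}$. Such a box meets at
most $(t^{6q+4}+2)^d\le t^{(6q+5)d}$ cubes of a grid of half-open cubes of side
$t^{-4}$. The hypothesis on $V$ therefore holds with
\[
N\le t^{6q+(6q+5)d}\le t^{17qd},\qquad\text{so that}\qquad
\delta^{Nt^5}\ge\exp(-t^{\kappa-3}).
\]
On the other hand, $(H_V-\zeta_n)\psi_n=(V-V_n)\psi_n$, and $V-V_n$ vanishes at
all points of distance less than $t^\kappa$ from $\Omega_n$. Since $C_0\le t$ and
$\ell_n\le t$, the decay estimate \eqref{eq:decay} gives
\[
\|(H_V-\zeta_n)\psi_n\|\le t^2\exp(-t^{\kappa-2})<\exp(-t^{\kappa-3}).
\]
By Proposition~\ref{prop:key}, $H_V$ has an eigenvalue $z_n$ with
\[
|z_n-\zeta_n|<\delta\le\exp(-\eta_n^{-\gamma}).
\]
It is non-real because $\delta\le1/t\le\eta_n/2$, and hence discrete by
Subsection~\ref{sub:discrete}. This proves a).\qed

\section{A technical tool}\label{sec:tool}

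It remains to prove the estimate for holomorphic functions that was used in
Proposition~\ref{prop:key}. It is a standard combination of Harnack's inequality
and the minimum principle.

\begin{lemma}\label{lem:harnack}
Let $g$ be holomorphic near $\overline{D(z_0,\rho)}$, with $|g|\le1$ on this disk
and $g(z_0)\ne0$. If $g$ has no zeros in a disk
$D(\zeta,\delta)\subset D(z_0,\rho)\setminus\{z_0\}$, then
\[
\log\frac\rho{|\zeta-z_0|}\,\log\frac1{|g(\zeta)|}
\le3\log\frac{4\rho}\delta\,\log\frac1{|g(z_0)|} .
\]
\end{lemma}

\begin{proof}
We may assume that $z_0=0$. The function $h=-\log|g|$ is nonnegative and
superharmonic on $D(0,\rho)$, and harmonic on $D(\zeta,\delta)$. By Harnack's
inequality, $h\ge h(\zeta)/3$ on the circle $|z-\zeta|=\delta/2$. The Green function
\[
G(z)=\log\frac{|\rho^2-\overline\zeta z|}{\rho|z-\zeta|}
\]
is at most $\log(4\rho/\delta)$ on this circle, vanishes on the circle $|z|=\rho$,
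and is harmonic in between. Thus $3\log(4\rho/\delta)\,h\ge h(\zeta)\,G$ on both
circles, and by the minimum principle also in the region between them. At $z=0$
this is the assertion.
\end{proof}

\end{document}
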